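\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\def\ot{\otimes}
\def\h{\hbar}
\def\id{{\rm id}}
\def\End{{\rm End}\,}
\def\Tr{{\rm Tr}\,}
\def\tr{{\rm tr}\,}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cO{{\cal O}}
\def\mm{{\mathfrak m}}
\def\pf{\noindent{\bf Proof}\hspace*{5mm}}
\def\eop{\hfill$\Box$\medskip}

\title{Quantum line bundles\\ via Vieta's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A theorem of Gurevich and Saponov attaches a non-trivial projective
module to each eigenvalue of the generating matrix $L$ of a quantum
orbit. Its proof rests on a quantum Cayley-Hamilton identity. We
observe that $L$ is the first member of a family of commuting
matrices, and that the identity is Vieta's formula for this family.
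This gives the identity and the centrality of its coefficients in a
few lines, simultaneously for the reflection equation algebra of any
even Hecke symmetry, for its quadratic-linear deformation and for
$U(gl(n))$. We also prove that the modules are non-zero for every
choice of distinct eigenvalues, and that they are flat deformations in
the quasiclassical case.
\end{abstract}

\section{Introduction}

Let $V$ be an $n$-dimensional space over $k={\bf R}$ or ${\bf C}$, and
let $M\in\End V$ have pairwise distinct eigenvalues
$\mu_1,\dots,\mu_n\in k$. When $M$ runs over its conjugacy class, the
cokernels of $M-\mu_i$ form a line bundle. The Cayley-Hamilton (CH)
identity presents its module of sections as the image of a projector.

The CH identity itself can be seen as follows. The copies
$M_1,\dots,M_n$ of $M$ acting in the factors of $V^{\ot n}$ commute.
Their elementary symmetric functions $e_r$ act on the line
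$\wedge^nV$ as scalars, which are, up to sign, the coefficients of
$\det(t-M)$. It remains to restrict to this line Vieta's formula
\begin{equation}
\sum_{r=0}^n(-1)^rM_1^{\,n-r}\,e_r(M_1,\dots,M_n)
=\prod_{i=1}^n(M_1-M_i)=0 .
\label{vieta}
\end{equation}

Gurevich and Saponov \cite{GS1} quantized these bundles. They replace
$M$ by the generating matrix $L$ of the reflection equation (RE)
algebra of an even Hecke symmetry $R$, of its two parameter
deformation, or of $U(gl(n)_\h)$. A quantum orbit is obtained by giving
numerical values to the central coefficients of the CH identity for
$L$. Their main theorem says that, for an orbit with distinct
eigenvalues $\mu_i$, the cokernel of $L-\nu$ is non-trivial exactly
when $\nu$ is one of the $\mu_i$. It is then projective, and in the
quasiclassical case it is a flat deformation of the classical module.
Our aim is a simpler proof of this theorem in its full generality.

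In \cite{GS1} the work lies in the CH identity. For the RE algebra it
is taken from \cite{GPS} (for the standard $R$ see \cite{NT,PS}). There
the centrality of the coefficients is deduced from Newton relations for
quantum traces, and the identity from a $q$-combinatorial expansion of
a characteristic polynomial. To reach $U(gl(n)_\h)$, the authors of
\cite{GS1} shift $L$ by $\h/(q-q^{-1})$ and show by means of a
generating function that the poles at $q=1$ cancel. The shortest other
route we know is the telescoping sum of quantum traces of \cite{IOP},
which leaves centrality and the limit to be treated separately. For
$U(gl(n))$ alone one can use the Yangian \cite[\S4.2]{M}.

We show that none of this is needed, because the argument (\ref{vieta})
survives quantization. The defining relations of all three algebras say
exactly that two suitably defined copies of $L$ commute. The
ingredients are known. These copies are the commuting generators of an
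affine Hecke algebra (cf.\ \cite{IO}). The case $r=1$, $\h=0$ of our
formula (\ref{sigma}) is in \cite[Section 2]{GPS}. For commutative
rings, related uses of exterior powers can be found in \cite{LT,GaS}.
We have not found the resulting proof of the quantum identity in the
literature.

Two more points are needed for the complete statement. The first is the
flatness of the orbits, for which \cite{GS1} refers to the methods of
\cite{D}. This is known (see also \cite{DM}), and we include a short
proof of the usual kind. The second is that none of the projectors
vanishes. This is not verified in \cite{GS1}, and we know of no earlier
proof covering every even $R$ and all distinct $\mu_i$. We obtain it by
a dimension count, which is the longest step below. Apart from the
classical Poincar\'e-Birkhoff-Witt (PBW) and Kostant theorems, we quote
only standard facts on finite Hecke algebras. No result on RE algebras
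is assumed.

Section 2 contains the CH identity and the definition of the orbits.
Section 3 deals with their flatness. The theorem is stated and proved
in Section 4. In the Appendix we check that our orbits are the same as
those of \cite{GS1}.

\section{Cayley-Hamilton identity and quantum orbits}

Let $R\in\End V^{\ot2}$ be a Hecke symmetry, that is,
$$
R_1R_2R_1=R_2R_1R_2,\qquad R^2=\id+\lambda R,\qquad \lambda=q-q^{-1},
$$
where $R_j$ acts in the factors $j,j+1$. Either $q\in k\setminus\{0\}$
is not a root of unity, or $q=1$ and $R$ is the flip $P$. We write
$r_q=(q^r-q^{-r})/\lambda$, with $r_q=r$ if $q=1$. For an $n\times n$
matrix $M$, the symbol $M_j$ denotes its copy in the factor $j$.

As in \cite{GS1}, $R$ is even of rank $p$: the antisymmetrizer
$A=P_-^{(p)}$ has rank one and $P_-^{(p+1)}=0$. Recall that $A$ is an
idempotent, that it is a polynomial in $R_1,\dots,R_{p-1}$, and that
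$R_jA=AR_j=-q^{-1}A$ for $j<p$. By the recursive definition of the
antisymmetrizers (cf.\ \cite{G,GPS}), the condition $P_-^{(p+1)}=0$
reads
\begin{equation}
\bigl(\id-q^{-1}R_p+q^{-2}R_{p-1}R_p-\dots+(-q)^{-p}R_1\cdots R_p\bigr)A=0 .
\label{even}
\end{equation}

Let $\cL$ be the algebra generated by the entries of an $n\times n$
matrix $L=\|l^i_j\|$ subject to
\begin{equation}
R_1L_1R_1L_1-L_1R_1L_1R_1=\h\,(R_1L_1-L_1R_1),\qquad \h\in k .
\label{RE}
\end{equation}
This covers the three algebras of \cite{GS1}: it is $\cL_{q,\h}(R)$ in
general, the RE algebra for $\h=0$, and $U(gl(n)_\h)$ for $R=P$. Put
\begin{equation}
X_1=L_1,\qquad X_{j+1}=R_jX_jR_j-\h R_j .
\label{X}
\end{equation}
Then (\ref{RE}) is just the equation $X_1X_2=X_2X_1$. It implies the
familiar relations of the affine Hecke algebra, whose proof we recall.

\begin{proposition}\label{comm}
The matrices $X_i$ commute with each other, and $R_j$ commutes with
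every polynomial in them which is symmetric in $X_j$ and $X_{j+1}$.
\end{proposition}
\pf Clearly $R_j$ commutes with $X_i$ for $i<j$. With $a=R_j$ and
$b=R_{j+1}$ we have $X_{j+2}=baX_jab-\h(bab+b)$. The matrix $a$ commutes
with $baX_jab$ by the braid relation, and its product with $bab+b$ in
either order is $ab+ba+\lambda aba$. So $R_j$ commutes with $X_{j+2}$,
and hence with all $X_i$, $i\ge j+2$.

Next, $X_1$ commutes with $X_2,R_2,R_3,\dots$, hence with every $X_j$.
For $i<j$ the matrix $X_i$ is a polynomial in $X_1,R_1,\dots,R_{i-1}$,
so it commutes with $X_j$ too. Finally, the Hecke condition gives
$$
R_jX_{j+1}=X_jR_j+w,\qquad R_jX_j=X_{j+1}R_j-w,\qquad w=\lambda X_{j+1}-\h .
$$
Thus $R_j$ commutes with $X_j+X_{j+1}$ and $X_jX_{j+1}$. \eop

In particular, $e_r(X_1,\dots,X_p)$ commutes with $A$. Since $A$ is a
numerical projector of rank one, there are elements $\sigma_r\in\cL$,
of degree at most $r$ in the generators, such that
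\begin{equation}
e_r(X_1,\dots,X_p)\,A=\sigma_r\,A,\qquad 0\le r\le p .
\label{sigma}
\end{equation}

We need a rule for cancelling $A$. Put $T=R_1\cdots R_p$ and
$T'=R_p\cdots R_1$. For any $n\times n$ matrix $M$ with entries in an
algebra,
\begin{equation}
M_1A=0\quad\Longrightarrow\quad M_1TA=0\quad\Longrightarrow\quad M=0 .
\label{cancel}
\end{equation}
Indeed, $M_1$ commutes with $R_2,\dots,R_p$. So if $M_1A=0$, then $M_1$
kills all terms of (\ref{even}) before the last, and hence the last one
as well. The braid relation gives $TAT^{-1}=\id\ot A$, so $M_1TA=0$
means $M\ot A=0$.

\begin{proposition}\label{CH}
We have $\sum_{r=0}^p(-1)^rL^{p-r}\sigma_r=0$, and the $\sigma_r$ are
central in $\cL$.
\end{proposition}
\pf By Vieta's formula and (\ref{sigma}),
$$
0=\prod_{i=1}^p(X_1-X_i)\,A=\Bigl(\sum_{r=0}^p(-1)^rL^{p-r}\sigma_r\Bigr)_1A .
$$
Further, $X_{p+1}$ commutes with $A$ and with
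$\sigma_rA=e_r(X_1,\dots,X_p)A$, and it differs from $T'L_1T$ by a
numerical matrix. Therefore
$$
0=[\sigma_r,X_{p+1}]\,A=T'\,[\sigma_r,L]_1\,TA .
$$
Both claims now follow from (\ref{cancel}). \eop

For $\mu=(\mu_1,\dots,\mu_p)\in k^p$, the {\em quantum orbit} $B_\mu$ is
the quotient of $\cL$ by the ideal generated by the elements
$\sigma_r-e_r(\mu)$, $1\le r\le p$. Over $B_\mu$ the CH identity becomes
\begin{equation}
(L-\mu_1)\cdots(L-\mu_p)=0 .
\label{factor}
\end{equation}

Proposition \ref{comm} also supplies the homomorphisms used below. Take
any solution of (\ref{RE}) and regard $X_{m+1}$ as an $n\times n$ matrix
with respect to its last factor. It commutes with $X_{m+2}$, so it is
again a solution. For $m=1$ this gives a homomorphism
$$
\Delta:\ \cL\to\cM=\End V\ot\cL,\qquad X_j\mapsto X_{j+1}
$$
(homomorphisms are applied to matrices entrywise). Now start from a
scalar solution $L=z\,\id$ and call its sequence (\ref{X})
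$J_1,J_2,\dots$. We get representations
$$
\rho_m:\ \cL\to\End V^{\ot m},\qquad X_j\mapsto J_{m+j}.
$$
By induction,
\begin{equation}
J_j=z+(\lambda z-\h)K_j,\qquad\mbox{where}\quad K_1=0,\quad
K_{j+1}=R_jK_jR_j+R_j .
\label{JM}
\end{equation}
The $K_j$ are the Jucys-Murphy elements. For $R=P$ they are the sums of
transpositions $\sum_{i<j}P_{ij}$.

\section{Quasiclassical case: flatness of the orbits}

In this section $\epsilon=q-1$ and $\h$ are formal parameters, and $R$
is a Hecke symmetry over $k[[\epsilon]]$ equal to $P$ at $\epsilon=0$,
for instance the one coming from $U_q(sl(n))$. The antisymmetrizers are
idempotent matrices over a local ring, so their images are free of the
classical ranks. Thus $p=n$, and Section 2 applies without change over
$\cO=k[[\epsilon,\h]]$. Modulo $\mm=(\epsilon,\h)$, the algebra $\cL$
becomes the polynomial ring $k[l^i_j]$, and the $(-1)^r\sigma_r$ become
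the coefficients of $\det(t-L)$.

We call an $\cO$-module $N$ a {\em flat deformation} of $N_0=N/\mm N$
if $N/\mm^sN$ is free over $\cO/\mm^s$ for all $s$. Any lift of a basis
of $N_0$ is then a basis of each $N/\mm^sN$. So the completion of $N$
is isomorphic to $N_0[[\epsilon,\h]]$, which is the definition in
\cite{DGK} adopted in \cite{GS1}. Flatness passes to direct summands,
since projective modules over a local ring are free. It also passes to
the one parameter specializations $\h=0$ and $\epsilon=0$.

\begin{proposition}\label{flat}
The algebra $B_\mu$ is a flat deformation of its classical counterpart.
\end{proposition}
\pf We first show that the ordered monomials in the $l^i_j$ form an
$\cO$-basis of $\cL$. Take the non-commutative polynomials of degree
$\le d$, modulo the entries of (\ref{RE}) multiplied on both sides by
monomials of total degree $\le d-2$. This finitely generated
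$\cO$-module is spanned by ordered monomials modulo $\mm$, hence is
spanned by them by Nakayama's lemma. So they span $\cL$.

Suppose they satisfy a non-trivial relation. Apply $\rho_m$ with $z=0$,
divide by the largest power of $\epsilon$ dividing all the
coefficients, and set $\epsilon=0$. By (\ref{JM}) the generators now
act on $V^{\ot m}$ as $-\h$ times the matrix units of $gl(n)$. By the
PBW theorem we obtain a non-zero element of $U(gl(n))$, over the field
$k((\h))$, which kills every $V^{\ot m}$. This is impossible: it would
be a non-zero invariant differential operator on $GL(n)$ killing all
polynomials in the matrix entries.

By Kostant's theorem \cite{K}, the coefficients of $\det(t-L)$ are
algebraically independent, and $k[l^i_j]$ is a free module over the
algebra they generate. Lift a basis of this module to elements
$b\in\cL$. The products $b\prod_r(\sigma_r-e_r(\mu))^{a_r}$, $a_r\ge0$,
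form a basis of $\cL/\mm\cL$, and therefore of each $\cL/\mm^s\cL$. As
the $\sigma_r$ are central, those with some $a_r>0$ span the ideal of
the orbit. So the elements $b$ form a basis of $B_\mu/\mm^sB_\mu$. \eop

\section{Basic line bundles: projectivity and non-triviality}

Write the elements of the free right module $V\ot B_\mu$ as columns, on
which $L$ acts by left multiplication. The submodule ${\cal R}_\nu$ of
\cite{GS1} is generated by the elements $\sum_iv_i\,l^i_j-\nu v_j$,
where $v_i$ is the basis of $V$ and $\nu\in k$. These are the columns of
$L-\nu$, so the module to be studied is
$$
E_\nu=(V\ot B_\mu)/{\cal R}_\nu={\rm Coker}\,(L-\nu).
$$

\begin{theorem}[\cite{GS1}]
Let $\mu_1,\dots,\mu_p$ be pairwise distinct. Then $E_\nu\ne0$ if and
only if $\nu\in\{\mu_1,\dots,\mu_p\}$. The module $E_{\mu_i}$ is
projective, being isomorphic to the image of the projector
$$
P_i=\prod_{j\ne i}\frac{L-\mu_j}{\mu_i-\mu_j}\,.
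$$
In the quasiclassical case $E_{\mu_i}$ is a flat deformation of the
corresponding classical module.
\end{theorem}

\begin{remark}\rm
It does not follow from (\ref{factor}) that $P_i\ne0$, or even that
$B_\mu\ne0$. Taking traces does not settle the matter either. For
$\h=0$ the quantum trace of $P_i$ is
$q^{-1}\prod_{j\ne i}(\mu_i-q^{-2}\mu_j)/(\mu_i-\mu_j)$
(cf.\ \cite{GS2,GSZ}), and this vanishes if some $\mu_j$ equals
$q^2\mu_i$.
\end{remark}

\pf By (\ref{factor}) and the Chinese remainder theorem, the $P_i$ are
projectors, $V\ot B_\mu=\bigoplus_i{\rm Im}\,P_i$, and $L$ acts on
${\rm Im}\,P_i$ as $\mu_i$. Hence $E_{\mu_i}\cong{\rm Im}\,P_i$, and
$E_\nu=0$ for all other $\nu$.

The same decomposition holds over $\cO$. There $E_{\mu_i}$ is a direct
summand of $V\ot B_\mu$, so it is flat by Proposition \ref{flat}. Its
reduction modulo $\mm$ is the classical cokernel of $L-\mu_i$.

It remains to show, over $k$, that $E_{\mu_i}\ne0$. After renumbering
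we may take $i=1$. In the commutative case $\lambda=\h=0$ it is enough
to evaluate $L$ at ${\rm diag}(\mu_1,\dots,\mu_n)$. In all other cases
we use the following matrix version of the Harish-Chandra map.

\begin{proposition}\label{HC}
Let $(\lambda,\h)\ne(0,0)$. There is a linear map
$\psi:\cM\to k[x_1,\dots,x_p]$ such that, for all $M\in\cM$,
\begin{equation}
\psi(\id)=1,\qquad \psi(LM)=x_1\psi(M),\qquad
\psi(\sigma_rM)=e_r(x)\psi(M).
\label{psi}
\end{equation}
\end{proposition}

If $E_{\mu_1}=0$, then $L-\mu_1$ has a right inverse over $B_\mu$. Since
the $\sigma_r$ are central, this means that
$$
\id=(L-\mu_1)M^{(0)}+\sum_{r=1}^p\bigl(\sigma_r-e_r(\mu)\bigr)M^{(r)}
$$
for some $M^{(r)}\in\cM$. Applying $\psi$ and setting $x=\mu$ gives
$1=0$. Thus the theorem follows from Proposition \ref{HC}. \eop

To construct $\psi$ we use two standard facts on the Hecke algebra with
generators $R_1,\dots,R_{m-1}$ (see \cite{DJ,J,W}).

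\begin{enumerate}
\item[\bf i)] This algebra is split semisimple. Its simple modules are
labelled by the partitions of $m$ and obey the same branching and Pieri
rules as for the symmetric group. The standard tableaux $t$ label
orthogonal primitive idempotents $f_t$, and $f_t$ is the sum of the
$f_{t'}$ over all extensions $t'$ of $t$ by one box. We have
$f_tK_j=q^cc_q\,f_t$, where $c$ is the content (column minus row) of the
box of $t$ containing $j$.

\item[\bf ii)] The algebra is spanned by the elements $a$ and $aR_1b$,
where $a,b$ are polynomials in $R_2,\dots,R_{m-1}$. Ocneanu's trace with
parameter $q^p/p_q$ is determined recursively by $\tr1=1$, invariance
under the shift $R_j\mapsto R_{j+1}$, and
$\tr(aR_1b)=(q^p/p_q)\,\tr(ab)$. It satisfies
$$
\tr f_t=p_q^{-m}\prod\frac{(p+c)_q}{h_q},
$$
the product being over the boxes of $t$, with contents $c$ and hook
lengths $h$. In particular, $\tr f_t\ne0$ if $t$ has at most $p$ rows.
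\end{enumerate}

Let $H_m$ be the image of the Hecke algebra in $\End V^{\ot m}$. Since
$P_-^{(p+1)}=0$, shapes with more than $p$ rows do not occur in $H_m$.

Define a linear form $\tau$ on $\End V$ by $AY_pA=\tau(Y)A$, so that
$\tau(\id)=1$. Multiplying (\ref{even}) on the left by $A$ gives
$AR_pA=(q^p/p_q)A$, that is, $(\tau\ot\id)(R)=(q^p/p_q)\,\id$. By {\bf ii)},
applying $\tau$ to the first factor maps $H_{m+1}$ into $H_m$, and
$\tau^{\ot m}$ is Ocneanu's trace on $H_m$.

\medskip
\noindent{\bf Proof of Proposition \ref{HC}}\hspace*{5mm}
We define $\psi$ on a dense set of points $x$, and then show by
counting dimensions that its values are polynomial in $x$.

\smallskip
{\em Step 1: the values at special points.} Fix $z$ with
$\lambda z\ne\h$ and put $\gamma(c)=z+(\lambda z-\h)q^cc_q$. This
function is injective on the integers. To a partition
$\alpha=(\alpha_1\ge\dots\ge\alpha_p\ge0)$ attach the point $x(\alpha)$
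with coordinates $x_i(\alpha)=\gamma(\alpha_i+1-i)$. A polynomial
vanishing at all these points is zero, as one sees by varying first
$\alpha_1$, then $\alpha_2$, and so on. So we may regard polynomials in
$x$ as functions of $\alpha$.

Let $m=|\alpha|$ and choose a standard tableau $t$ of shape $\alpha$.
By the Pieri rule, $f_t\ot A\in H_{m+p}$ involves only shapes obtained
from $\alpha$ by adding $p$ boxes in different rows. As only $p$ rows
are available, these boxes have contents $\alpha_i+1-i$. Hence
(\ref{sigma}), (\ref{JM}) and {\bf i)} give
$$
f_t\,\rho_m(\sigma_r)\ot A
=f_t\,e_r(J_{m+1},\dots,J_{m+p})\,(\id\ot A)
=e_r(x(\alpha))\,f_t\ot A .
$$
(These eigenvalues are known, cf.\ \cite{GS2,GSZ}.) Extend $t$ by a box
in the first row, and let $f=ff_t\in H_{m+1}$ be the corresponding
idempotent. Then $f\rho_m(\sigma_r)=e_r(x(\alpha))f$ and
$f\rho_m(L)=fJ_{m+1}=x_1(\alpha)f$. Therefore the linear form
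$$
\psi_\alpha(M)=\frac{\tau^{\ot(m+1)}\bigl(f\,\rho_m(M)\bigr)}{\tr f}
$$
satisfies (\ref{psi}) with $x=x(\alpha)$. It remains to prove that, for
fixed $M$, the function $\alpha\mapsto\psi_\alpha(M)$ is a polynomial in
$x(\alpha)$. This polynomial will be $\psi(M)$.

\smallskip
{\em Step 2: a spanning set of $\cM$.} Write $S=\End V$, and let $\xi$
denote an arbitrary linear form on matrices in the factors after the
first. We begin by checking that the matrices $(\id\ot\xi)(R)$ span $S$
(that is, $R$ is closed \cite{G}). Let $u$ span ${\rm Im}\,A$. By the
braid relation, $T'(v\ot u)=u\ot Qv$ for some invertible $Q\in S$.
Contract the last $p$ factors with $\beta\ot\eta$, where
$\beta\in(V^{\ot(p-1)})^*$ and $\eta\in V^*$. As an operator on $v$, the
left side has the form $(\id\ot\xi)(R)$, since only $R_1$ touches the
first factor. The right side is $v\mapsto\eta(Qv)\,(\id\ot\beta)(u)$.
These operators span $S$, because the vectors $(\id\ot\beta)(u)$ span
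$V$ by (\ref{cancel}).

Filter $\cL$ and $\cM$ by degree. Since $R_1L_1=X_2R_1^{-1}+\h$, the
space $\Delta(\cL_{\le1})S$ contains every $(\id\ot\xi)(R)\,L$. So it
equals $S+SLS=\cM_{\le1}$. By induction,
$$
\cM_{\le d}=\cM_{\le1}\cM_{\le d-1}=\Delta(\cL_{\le1})\cM_{\le d-1}
=\Delta(\cL_{\le d})\,S .
$$
Consequently $\cL_{\le d+1}$ is spanned by $1$ and the entries of
$L\,\Delta(\cL_{\le d})$. A second induction shows that $\cL_{\le d}$ is
spanned by the entries of the products $X_1\cdots X_j$, $0\le j\le d$.
Thus $\cM_{\le d}$ is spanned by the matrices
\begin{equation}
M=(\id\ot\xi)(X_2\cdots X_{j+1})\,Y,\qquad Y\in S,\quad 0\le j\le d .
\label{span}
\end{equation}

\smallskip
{\em Step 3: the count.} Let $\Psi_d$ be the space of functions
$\alpha\mapsto\psi_\alpha(M)$ with $M\in\cM_{\le d}$. Let $D_d$ be the
space of polynomials of degree $\le d$ which are symmetric in
$x_2,\dots,x_p$. It is spanned by the products of $x_1$ and the
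$e_r(x)$ of degree $\le d$, so $D_d\subset\Psi_d$ by Step 1.

Let $n_j$ be the number of pairs $\kappa\subset\kappa'$ of partitions of
$j$ and $j+1$ with at most $p$ rows. Up to permutations of
$x_2,\dots,x_p$, a monomial is determined by the partition $\kappa$
formed by its exponents and by the exponent of $x_1$. The distinct
values among $\kappa_1,\dots,\kappa_p$ correspond to the possible
$\kappa'$. Hence $\dim D_d=n_0+\dots+n_d$.

On the other hand, for $M$ as in (\ref{span}) we have
$\psi_\alpha(M)=(\tau\ot\xi)\bigl(\Theta_j(\alpha)Y_1\bigr)$, where
$$
\Theta_j(\alpha)=\frac1{\tr f}\,
(\tau^{\ot m}\ot\id)\bigl(f\,J_{m+2}\cdots J_{m+j+1}\bigr)\in H_{j+1}.
$$
Both $f$ and $J_{m+2}\cdots J_{m+j+1}$ commute with
$R_{m+2},\dots,R_{m+j}$, the latter by Proposition \ref{comm}. So
$\Theta_j(\alpha)$ lies in the centralizer $Z_j$ of $R_2,\dots,R_j$ in
$H_{j+1}$. This centralizer is conjugate, by $R_1\cdots R_j$, to that of
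$H_j$. The branching rule is multiplicity free, so $\dim Z_j\le n_j$.

Thus $\Psi_d$ is spanned by the functions
$\alpha\mapsto\ell(\Theta_j(\alpha))$ with $\ell\in Z_j^*$ and $j\le d$.
It follows that $\dim\Psi_d\le n_0+\dots+n_d=\dim D_d$, and so
$\Psi_d=D_d$. \eop

\section*{Appendix}

Here we identify the elements (\ref{sigma}) with the coefficients by
which the orbits are defined in \cite{GS1}. The proofs above do not
depend on this calculation.

Let first $\h=0$. If a product of distinct $X_i$, $i\le p$, contains
$X_{j+1}=R_jX_jR_j$ but not $X_j$, then the two factors $R_j$ can be
moved to its ends. Between two copies of $A$, the index $j+1$ can
therefore be lowered to $j$ at the cost of a factor $q^{-2}$. Summing
over the monomials of $e_r$ by the $q$-binomial theorem, we get
$$
\sigma_r=q^{-r(p-r)}\frac{p_q!}{r_q!\,(p-r)_q!}\;\Tr(A\,X_1\cdots X_r).
$$
Put $\pi_r=L_1R_1\cdots R_{r-1}$. From $\pi_r=\pi_{r+1}R_r^{-1}$ and
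$R_{i+1}\pi_{r+1}=\pi_{r+1}R_i$ for $1\le i<r$, we obtain
$\pi_r^{\,r}=\pi_{r+1}^{\,r}R_1^{-1}\cdots R_r^{-1}$. Hence
$\pi_r^{\,r}X_{r+1}=\pi_{r+1}^{\,r+1}$, and by induction
$$
X_1\cdots X_r=(L_1R_1\cdots R_{r-1})^r .
$$
So $\sigma_r$ is the element $\sigma_r(L)$ of \cite{GPS,GS1}.

Now let $\h$ be arbitrary and $q\ne1$. The matrix $L^0=L-\h/\lambda$
satisfies (\ref{RE}) with $\h=0$, and its sequence (\ref{X}) is
$X_j-\h/\lambda$. By (\ref{sigma}),
$$
\sum_r(-1)^r\sigma_r\,t^{p-r}
=\sum_r(-1)^r\sigma_r(L^0)\,(t-\h/\lambda)^{p-r}.
$$
This substitution is how the coefficients $\sigma_r^{(\h)}$ are
introduced in \cite{GS1}. Finally, in the quasiclassical case the
expression $\sigma_r=\Tr\bigl(e_r(X_1,\dots,X_p)A\bigr)$ has no pole at
$q=1$. Its value there is the limit denoted by $\tau_r^{(\h)}$ in
\cite{GS1}.

\end{document}
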